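# Sharp Well-posedness Conditions for Backward Stochastic Volterra Integral Equations with Diagonal Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence and uniqueness for multi-dimensional backward stochastic Volterra integral equations (BSVIEs) whose random generator depends nonlinearly on $(Y,Z)(t,s)$ and on the diagonal $(Y,Z)(s,s)$. Lei and Pun solved these equations for smooth generators and bounded terminal data with bounded Malliavin derivatives. We require no Malliavin differentiability, no boundedness and no differentiability in $t$. The data are $\alpha$-Hölder in $t$ with a random bound $K$, and the generator is Lipschitz with $\gamma$-Hölder difference quotients. The equation is well-posed when $\alpha\gamma>1/2$ and $\sum_p\|K\|_{L^p}^{-2/(4\alpha-1)}=\infty$. Counterexamples show that neither condition can be weakened. We also solve the quadratic BSVIE of non-Markovian time-inconsistent drift control for bounded data of arbitrary size.

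## 1. Introduction

Fix $T>0$. Let $B$ be an $n$-dimensional Brownian motion with augmented filtration $(\mathcal F_s)$. We study the BSVIE

$$
\begin{cases}
dY(t,s)=g\big(t,s,Y(t,s),Z(t,s),Y(s,s),Z(s,s)\big)\,ds+Z(t,s)\,dB(s),\\
Y(t,T)=\xi(t),\qquad 0\le t\le s\le T.
\end{cases}\tag{1.1}
$$

The unknown $(Y,Z)$ is adapted in $s$ and takes values in $\mathbb R^k\times\mathbb R^{k\times n}$. The terminal datum $\xi(t)$ is $\mathcal F_T$-measurable, and the generator $g$ is progressively measurable in $(s,\omega)$.

Without its last two arguments, (1.1) is a family of ordinary BSDEs [13] indexed by $t$. The *diagonal process* $(Y,Z)(s,s)$ couples this family. Such a coupling arises in time-inconsistent control, where the equilibrium action at time $s$ is a function of $Z(s,s)$; see [9, 16], and [14] for a state-dependent analogue. It raises two questions.

1. **Meaning of the diagonal.** BSDE theory determines $Z(t,\cdot)$ only up to null sets. Hamaguchi [6] gave an intrinsic characterization of $Z(s,s)$. In [6, 8, 9] the diagonal is constructed from a $t$-derivative of $Z$.

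2. **Existence and uniqueness.**
   - Wang and Yong [16] treat Markovian equations through PDEs.
   - Hernández and Possamaï [8, 9] treat square-integrable data that are differentiable in $t$. As explained in [11], their Lipschitz condition on the differentiated equation essentially requires $g$ to be affine in $(Y,Z)(t,s)$.
   - Hernández [7] allows quadratic generators when the data are bounded and small.
   - Lei and Pun [11, Theorem 2.2] obtain global well-posedness for nonlinear generators. They assume that $\xi$, $\partial_t\xi$ and their Malliavin derivatives are bounded, and that a list of first and second derivatives of $g$ are Lipschitz. Uniqueness holds in a space $\mathcal M[0,T]$ of bounded, $t$-differentiable and Malliavin differentiable fields.

To our knowledge, [11] is the strongest global result for nonlinear non-Markovian equations. We improve it by means of three observations.

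1. Hölder continuity in $t$ of order greater than $1/2$ already produces a diagonal, by dyadic summation. The equation never has to be differentiated.
2. Comparing two solutions leads to a product of two martingale integrands. In [11] one factor is bounded by Malliavin calculus. A Fefferman-type inequality, as used for BSDEs by Delbaen and Tang [3], needs only a BMO bound on that factor.
3. For unbounded data the BMO bound holds up to a stopping time. We absorb the resulting errors using time steps that shrink but have divergent sum. This device comes from uniqueness theorems for the heat equation (Täcklind [15]; see also [5]).

The paper makes three contributions. First, Theorem 2.5 extends the existence and uniqueness statement of [11, Theorem 2.2] as follows.

| | [11, Theorem 2.2] | Theorem 2.5 |
|---|---|---|
| Dependence on $\omega$ | Malliavin differentiable | measurable |
| Dependence on $t$ | differentiable | $\alpha$-Hölder |
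| Generator | Lipschitz second derivatives | $\gamma$-Hölder difference quotients, $\alpha\gamma>1/2$ |
| Terminal datum | bounded | Carleman-type moment condition |
| Uniqueness class | $\mathcal M[0,T]$ | all square-integrable solutions |

Second, Theorem 3.1 shows that the exponent condition and the moment condition are both sharp. In particular, a Lipschitz generator does not guarantee uniqueness. Neither does a smooth generator together with data having moments of all orders. Third, Theorem 4.1 solves the quadratic equation of time-inconsistent drift control without any smallness assumption.

Section 2 proves well-posedness, Section 3 constructs the counterexamples, Section 4 treats the control equation, and Section 5 concludes.

## 2. Well-posedness of Solutions of BSVIEs

### 2.1. Norms and Basic Estimates

Write $X=(Y,Z)$, and write the generator as $g(t,s,x,v)$ with $x=(y,z)$ and $v=(\bar y,\bar z)$. Let $\mathbb E_s=\mathbb E[\,\cdot\mid\mathcal F_s]$, and let $\|\cdot\|_p$ be the norm of $L^p(\Omega)$. For a progressive process $F$ and an interval $J$, set

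$$
\|F\|_J^2=\mathbb E\int_J|F|^2dr,\qquad N_s(F)=\mathbb E_s\int_s^T|F|^2dr,\qquad [F]_J^2=\sup_{s\le T}\|N_s(1_JF)\|_\infty .
$$

Thus $[\,\cdot\,]$ is the BMO norm. Let $\mathcal H[a,T]$ be the space of progressive $\mathbb R^k\times\mathbb R^{k\times n}$-valued processes with $\|F\|_{[a,T]}<\infty$. We always use continuous versions of martingales and of $N_s(F)$.

**Lemma 2.1.**

(a) *Let $f(s,x)$ be progressive and $L$-Lipschitz in $x$, and let $\eta$ and $\int_a^T|f(s,0)|ds$ belong to $L^2$. Then the BSDE $dY=f(s,X)ds+Z\,dB$, $Y(T)=\eta$, has a unique solution in $\mathcal H[a,T]$. Moreover, suppose that $X\in\mathcal H[a,T]$ satisfies $dY=F\,ds+Z\,dB$ and $Y(T)=\eta$, where $|F|\le L|X|+\varphi$, $\varphi\ge0$ and $\int_a^T\varphi\,dr\in L^2$. Then*

$$
N_s(X)\le C(L,T)\,\mathbb E_s\Big[|\eta|^2+\Big(\int_s^T\varphi\,dr\Big)^2\Big],\qquad a\le s\le T.\tag{2.1}
$$

(b) *If $N_s(F)\le\mathbb E_s\eta^2$ for all $s$, then $\|(\int_0^T|F|^2dr)^{1/2}\|_q\le\sqrt q\,\|\eta\|_q$ for $q\ge2$.*

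(c) *For progressive $F$ and $G$, we have $\|\int_J|F||G|\,dr\|_2\le2\|F\|_J[G]_J$.*

*Proof.* Part (a) is standard [2, 13]. The conditional estimate follows from the unconditional one on multiplying by $1_A$, $A\in\mathcal F_s$. Part (b) is the Garsia–Neveu lemma [4, Chapter VI].

Part (c) is also known [3], and we recall its proof. For $0\le\eta\in L^2$, put $M_s=\sup_{r\le s}\mathbb E_r\eta$. Then

$$
\mathbb E\Big[\eta\int_J|F||G|\,dr\Big]\le\mathbb E\int_JM|F||G|\,dr\le\|F\|_J\|MG\|_J .
$$

Integration by parts and Doob's inequality give

$$
\|MG\|_J^2=M_0^2N_0(1_JG)+\mathbb E\int_0^TN_s(1_JG)\,d(M_s^2)\le4[G]_J^2\|\eta\|_2^2 .
$$

The claim follows by duality. ∎

### 2.2. Diagonal Processes and BSVIE Solutions

A *field* is a family $X(t)=X(t,\cdot)\in\mathcal H[t,T]$, $t\in[0,T]$. The following definition is Hamaguchi's Property (D) [6], required here only for almost every $t$.

**Definition 2.2.** A process $V\in\mathcal H[0,T]$ is the *diagonal* of a field $X$ if

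$$
\lim_{h\downarrow0}\frac1h\,\mathbb E\int_t^{t+h}|X(t,s)-V(s)|\,ds=0\quad\text{for a.e. }t.\tag{2.2}
$$

An *adapted solution* of (1.1) is a field that has a diagonal $V$ and satisfies (1.1) for every $t$, with $V(s)$ in place of $(Y,Z)(s,s)$.

By Lebesgue's differentiation theorem, a field has at most one diagonal. The solutions in [11] satisfy (2.2), because their $t$-derivatives are bounded.

**Lemma 2.3.** *Let $\alpha>1/2$, and suppose that $\|X(t)-X(t')\|_{[t',T]}\le A(t'-t)^\alpha$ for all $t\le t'$. Then $X$ has a diagonal $V$, and (2.2) holds for every $t<T$.*

*Furthermore, let $J$ be an interval with left endpoint $a$ and length at most $\delta$. Let $\omega$ be a nondecreasing function with $\|X(t)-X(t')\|_{[t',T]}\le\omega(t'-t)$ for $t\le t'$ in $J$. Then*

$$
\|V-X(a)\|_J\le\sum_{i\ge1}2^{i/2}\,\omega(2^{-i}\delta).\tag{2.3}
$$

*The lemma also holds with $[\,\cdot\,]$ in place of $\|\cdot\|$.*

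*Proof.* Divide $J$ into $2^i$ equal intervals. Let $X^{J,i}$ equal $X(c)$ on the interval with left endpoint $c$. The difference $X^{J,i}-X^{J,i-1}$ is supported on $2^{i-1}$ disjoint intervals. On each of them it is a $t$-increment of $X$ with step $2^{-i}|J|$. Hence

$$
\|X^{J,i}-X^{J,i-1}\|_J\le2^{i/2}\omega(2^{-i}|J|).\tag{2.4}
$$

First take $\omega(h)=Ah^\alpha$. By (2.4), $X^{[0,T],i}$ converges to some $V$, and $\|V-X(\inf J)\|_J\le CA|J|^\alpha$ for every dyadic subinterval $J$ of $[0,T]$.

Any interval $[t,t+h]$ is covered by at most two dyadic intervals of length in $[h,2h)$. Their left endpoints lie within $2h$ of $t$. Therefore

$$
\|V-X(t)\|_{[t,t+h]}\le CAh^\alpha .
$$

This gives (2.2) by the Cauchy–Schwarz inequality. For arbitrary $J$ it also gives $\|V-X^{J,i}\|_J^2\le CA^22^{i(1-2\alpha)}\to0$. Summing (2.4) now proves (2.3).

The argument uses only completeness, monotonicity in $J$, and subadditivity of the squared norm in $J$. The BMO norm has these properties and dominates $\|\cdot\|$. ∎

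### 2.3. Increments of BSVIE Solutions

Let $\alpha,\gamma\in(0,1]$ and $L>0$. The following assumptions are imposed for all $0\le t\le t'\le s\le T$ and all values of the other arguments. We write $h=t'-t$.

**(H1)** $|g(t,s,x,v)-g(t,s,x',v')|\le L(|x-x'|+|v-v'|)$.

**(H2)** The difference $\nabla_{\dot x,\dot v}g(t,s,x,v):=g(t,s,x+\dot x,v+\dot v)-g(t,s,x,v)$ satisfies

$$
|\nabla_{\dot x,\dot v}g(t,s,x,v)-\nabla_{\dot x,\dot v}g(t',s,x',v)|\le L(|\dot x|+|\dot v|)\,(h^\alpha+|x-x'|)^\gamma .
$$

**(H3)** There are a random variable $K\ge1$ in $L^2$ and progressive processes $\phi_{t,t'}\ge0$ such that

$$
\mathbb E_s\Big[|\xi(t)|^2+\Big(\int_s^T|g(t,r,0,0)|\,dr\Big)^2\Big]\le\mathbb E_sK^2,\tag{2.5}
$$

$$
|g(t,s,x,v)-g(t',s,x,v)|\le\phi_{t,t'}(s)+Lh^\alpha(|x|+|v|),\tag{2.6}
$$

$$
\mathbb E_s\Big[|\xi(t)-\xi(t')|^2+\Big(\int_s^T\phi_{t,t'}\,dr\Big)^2\Big]\le h^{2\alpha}\,\mathbb E_sK^2.\tag{2.7}
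$$

Condition (H2) holds if the gradient of $g$ in $(x,v)$ is uniformly $\gamma$-Hölder in $x$ and $\alpha\gamma$-Hölder in $t$. It does not require differentiability in the diagonal variable $v$.

For $V\in\mathcal H[0,T]$, let $X^V(t)$ solve the BSDE on $[t,T]$ with terminal value $\xi(t)$ and generator $g(t,s,\cdot,V(s))$. Let $\Gamma V$ be the diagonal of $X^V$. Adapted solutions of (1.1) correspond exactly to fixed points of $\Gamma$.

**Lemma 2.4.** *Assume (H1)–(H3) with $\alpha>1/2$. Then $\Gamma$ is well defined on $\mathcal H[0,T]$. There are $R,\beta>0$, depending only on $L,T,\alpha$, such that the closed bounded set*

$$
\mathcal B=\{V:\ N_s(V)\le Re^{\beta(T-s)}\,\mathbb E_sK^2\ \text{for all }s\}
$$

*is mapped into itself by $\Gamma$ and contains every fixed point. For $V\in\mathcal B$ and $t\le t'\le s$,*

$$
N_s(V)+N_s(X^V(t))\le C\,\mathbb E_sK^2,\qquad N_s\big(X^V(t)-X^V(t')\big)\le Ch^{2\alpha}\,\mathbb E_sK^2.\tag{2.8}
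$$

*Proof.* Put $Q_s=\mathbb E_s[K^2+(\int_s^T|V|dr)^2]$, which is a supermartingale. By (2.1) and (2.5), $N_s(X^V(t))\le CQ_s$.

The drift of $Y^V(t)-Y^V(t')$ is bounded by

$$
L|X^V(t)-X^V(t')|+\phi_{t,t'}+Lh^\alpha(|X^V(t')|+|V|).
$$

Hence $N_s(X^V(t)-X^V(t'))\le Ch^{2\alpha}Q_s$ for $s\ge t'$, and Lemma 2.3 defines $\Gamma V$. These two bounds also give (2.8) for $V\in\mathcal B$.

For $A\in\mathcal F_s$, apply (2.3) on $[s,T]$ to the field $(1_AX^V(t))_{t\ge s}$. We may take $\omega(h)=Ch^\alpha\mathbb E[1_AQ_s]^{1/2}$. Since $A$ is arbitrary, $N_s(\Gamma V)\le CQ_s$. Splitting the integral in $Q_s$ at $s+\varepsilon$ gives

$$
N_s(\Gamma V)\le C_0\big(\mathbb E_sK^2+\varepsilon N_s(V)+\mathbb E_sN_{s+\varepsilon}(V)\big).
$$

Here $N_r=0$ for $r\ge T$, and $C_0$ does not depend on $\varepsilon$.

Choose $\varepsilon=1/(4C_0)$, $R=2C_0$, and $\beta>0$ with $C_0e^{-\beta\varepsilon}\le1/4$. Then $\Gamma\mathcal B\subset\mathcal B$.

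Finally, suppose that $V=\Gamma V$ and that the bound defining $\mathcal B$ holds at $s+\varepsilon$. The last display gives $\frac34N_s(V)\le\frac34Re^{\beta(T-s)}\mathbb E_sK^2$. Backward induction shows that $V\in\mathcal B$. ∎

### 2.4. Existence and Uniqueness of BSVIE Solutions

**Theorem 2.5.** *Assume (H1)–(H3), and suppose that*

$$
\alpha\gamma>\frac12\qquad\text{and}\qquad\sum_{p=1}^\infty\|K\|_p^{-\kappa}=\infty,\quad\text{where }\kappa=\frac2{4\alpha-1}.\tag{2.9}
$$

*Then (1.1) has a unique adapted solution. The solution and its diagonal $V$ satisfy (2.8), and the Picard iterates $\Gamma^l0$ converge to $V$ in $\mathcal H[0,T]$.*

The series in (2.9) diverges if $\mathbb E\exp(\lambda K^\kappa)<\infty$ for some $\lambda>0$, because then $\|K\|_p^\kappa\le Cp$. Gaussian tails therefore always suffice. For $\alpha=1$ we have $\kappa=2/3$.

*Proof.* By (2.9), $K$ has moments of all orders. The constants below depend only on $L,T,\alpha,\gamma$ and $\|K\|_8$. There are three steps.

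- Step 1 estimates mixed increments of $X^V(t)$ in $t$ and $V$.
- Step 2 turns this into an estimate for $\Gamma$ on a short interval.
- Step 3 combines short intervals into an approximate contraction on $[0,T]$.

**Step 1. Mixed increments.** Fix $V,V'\in\mathcal B$, an integer $p\ge2$, and $\delta>0$ with $\delta\|K\|_p^\kappa\le1$. In particular $\delta\le1$. Let $\pi$ be a finite partition of some $[a,T]$ into intervals of length at most $\delta$. Put

$$
W=V-V',\qquad \Sigma=\sum_{J\in\pi}\|W\|_J,\qquad D(t)=X^V(t)-X^{V'}(t).
$$

By (2.1), for $t\ge a$,

$$
\|D(t)\|_{[t,T]}\le C\Big\|\int_a^T|W|\,dr\Big\|_2\le C\sqrt\delta\,\Sigma.\tag{2.10}
$$

Let $a\le t<t'\le T$, and define

$$
\Lambda=1_{[t',T]}\big(h^\alpha+|X^{V'}(t)-X^{V'}(t')|\big),\qquad\rho=\min\{1,\Lambda^\gamma\},\qquad F=1_{[t',T]}\big(|D(t')|+|W|\big).
$$

The drift in the equation for $D(t)$ is $\nabla_{D(t),W}\,g(t,s,X^{V'}(t),V')$. Replacing the subscript $D(t)$ by $D(t')$ changes it by at most $L|D(t)-D(t')|$. By (H1) and (H2), the drift in the equation for $D(t)-D(t')$ is therefore bounded by $L|D(t)-D(t')|+2LF\rho$. The terminal value is zero, so

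$$
\|D(t)-D(t')\|_{[t',T]}\le C\Big\|\int_0^TF\rho\,dr\Big\|_2.\tag{2.11}
$$

By (2.8) and the tower property, for all $s\in[0,T]$,

$$
N_s(\Lambda)\le Ch^{2\alpha}\,\mathbb E_sK^2,\qquad N_s(F)\le C\,\mathbb E_sK^2.\tag{2.12}
$$

Set $m=4^8\|K\|_p$ and $\tau=\inf\{s\le T:\mathbb E_sK^2\ge m^2\}$, with $\inf\emptyset=\infty$. Doob's inequality gives $\mathbb P(\tau\le T)\le4^{-8p}$. We split the integral in (2.11) at $\tau$.

*Before $\tau$.* Let $\rho_0=\rho1_{[0,\tau)}$. If $|J|\le\ell$, Hölder's inequality and (2.12) give

$$
N_s(1_J\rho_0)\le1_{\{s<\tau\}}\min\{\ell,\ \ell^{1-\gamma}N_s(\Lambda)^\gamma\}\le C\ell\min\{1,\ mh^\alpha/\sqrt\ell\}^{2\gamma}.
$$

Write $\mu(h)=\min\{1,mh^\alpha/\sqrt\delta\}^\gamma$. Taking $\ell=\delta$ gives $[\rho_0]_J\le C\sqrt\delta\,\mu(h)$ for $J\in\pi$. Taking $\ell=T$ and using $\delta\le1$ gives $[\rho_0]_{[0,T]}\le C\mu(h)$.

Apply Lemma 2.1(c) to $W$ on each $J\in\pi$, and to $D(t')$ on $[t',T]$. Together with (2.10), this yields

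$$
\Big\|\int_0^TF\rho_0\,dr\Big\|_2\le C\sqrt\delta\,\mu(h)\,\Sigma .
$$

*After $\tau$.* By Hölder's inequality, (2.12) and Lemma 2.1(b),

$$
\Big\|\int_0^TF(\rho-\rho_0)\,dr\Big\|_2\le C\,\mathbb P(\tau\le T)^{1/8}\,\Big\|\Big(\int_0^TF^2dr\Big)^{1/2}\Big\|_4\,\Big\|\Big(\int_0^T\Lambda^2dr\Big)^{1/2}\Big\|_8^\gamma\le C4^{-p}h^{\alpha\gamma}.
$$

Altogether,

$$
\|D(t)-D(t')\|_{[t',T]}\le C\sqrt\delta\,\mu(h)\,\Sigma+C4^{-p}h^{\alpha\gamma}.\tag{2.13}
$$

**Step 2. The diagonal on a short interval.** Let $J$ be the first interval of $\pi$. Put $h_0=(\sqrt\delta/m)^{1/\alpha}$, so that $\mu(h)=\min\{1,h/h_0\}^{\alpha\gamma}$. Since $\alpha\gamma>1/2$, splitting the sum at $2^i=\delta/h_0$ gives

$$
\sum_{i\ge1}2^{i/2}\mu(2^{-i}\delta)\le C\sqrt{\delta/h_0}.
$$

The diagonal of $D$ is $\Gamma V-\Gamma V'$. Thus (2.3), (2.10) and (2.13) imply

$$
\|\Gamma V-\Gamma V'\|_J\le C\big(\sqrt\delta+\delta/\sqrt{h_0}\big)\Sigma+C4^{-p}.
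$$

Now $\delta/\sqrt{h_0}=(\delta m^\kappa)^{1-1/(4\alpha)}$, and this exponent exceeds $1/2$. Hence there is $C_1\ge1$, independent of $p,\delta,a,\pi,V,V'$, such that

$$
\|\Gamma V-\Gamma V'\|_J\le C_1\big(\delta\|K\|_p^\kappa\big)^{1/2}\,\Sigma+C_14^{-p}.\tag{2.14}
$$

**Step 3. Global well-posedness.** Set $\delta_p=(4C_1)^{-2}\|K\|_p^{-\kappa}$. This sequence is nonincreasing, and its sum diverges.

Fix $p_0\ge2$. We can cut $[0,T]$, from left to right, into finitely many intervals $J_{p_0},J_{p_0+1},\dots$ with $|J_p|=\delta_p$, except that the last may be shorter. Every interval to the right of $J_p$ has length at most $\delta_p$. So (2.14) applies with $\pi=\{J_q:q\ge p\}$ and gives

$$
\|\Gamma V-\Gamma V'\|_{J_p}\le\frac14\sum_{q\ge p}\|V-V'\|_{J_q}+C_14^{-p}.
$$

Define $\|W\|_*=\sum_{p\ge p_0}2^{p-p_0}\|W\|_{J_p}$. For fixed $p_0$, this norm is equivalent to $\|\cdot\|_{[0,T]}$ and dominates it. Multiplying by $2^{p-p_0}$ and summing over $p$, we obtain

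$$
\|\Gamma V-\Gamma V'\|_*\le\tfrac12\|V-V'\|_*+2C_14^{-p_0},\qquad V,V'\in\mathcal B.\tag{2.15}
$$

Since $p_0$ is arbitrary, $\Gamma$ is continuous on $\mathcal B$. Iterating (2.15) shows that the diameters in $\mathcal H[0,T]$ satisfy

$$
\limsup_{l\to\infty}\ \operatorname{diam}\Gamma^l(\mathcal B)\le4C_14^{-p_0}.
$$

Letting $p_0\to\infty$, we see that the diameters of the nested sets $\Gamma^l(\mathcal B)$ tend to zero. Hence $\Gamma^l0$ converges in $\mathcal B$, and its limit is a fixed point. By Lemma 2.4, every fixed point lies in all these sets, so there is only one. ∎

**Remark 1.** Assumptions (A1)–(A3) of [11] imply ours with $\alpha=\gamma=1$ and constant $K$. Indeed, (A2) there makes $g$ Lipschitz, and makes its gradient in $(x,v)$ Lipschitz in $(t,x)$. This gives (H1), (H2), and (2.6) with $\phi_{t,t'}=|g(t,\cdot,0,0)-g(t',\cdot,0,0)|$. Their bounds on $\xi$ and $\partial_t\xi$, and their BMO bounds on $g(t,\cdot,0,0)$ and $\partial_tg(t,\cdot,0,0)$, give (2.5) and (2.7).

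Their solution is therefore unique among all adapted solutions. Its additional regularity cannot persist under our assumptions: for $g=0$ and $\xi=1_{\{B(T)>0\}}$, the process $Z$ is unbounded. We do not treat the random Lipschitz coefficients of [11, Theorem 2.4].

### 2.5. Extensions to Square-Integrable and Markovian Data

In many cases only the $t$-increments of the data need high moments.

**Corollary 2.6.** *Let $\xi(0)$ and $\int_0^T|g(0,s,0,0)|ds$ belong to $L^2$. Let $X^0$ solve the BSDE with terminal value $\xi(0)$ and generator $g(0,s,x,x)$. Existence and uniqueness in Theorem 2.5 remain true if (2.5) is dropped and $|x|+|v|$ in (2.6) is replaced by $|x-X^0(s)|+|v-X^0(s)|$.*

*Proof.* A field $X$ solves (1.1) if and only if $X-X^0$ solves it with the data

$$
\tilde\xi(t)=\xi(t)-\xi(0),\qquad\tilde g(t,s,x,v)=g(t,s,x+X^0,v+X^0)-g(0,s,X^0,X^0).
$$

Since $|\tilde g(t,s,0,0)|\le\phi_{0,t}(s)$, these data satisfy (H1)–(H3) with $(1+T)K$ in place of $K$. ∎

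For $t$-independent data, this covers all square-integrable terminal values.

**Corollary 2.7.** *Let $dS=b\,ds+\sigma\,dB$, where $b$ and $\sigma$ are progressive, $\sigma$ is bounded, and $|b(s)|\le L(1+\sup_{r\le s}|S(r)|)$. Suppose that $\alpha\gamma>1/2$ and that (H1)–(H3) hold with $K=C(1+\sup_s|S(s)|)^{4\alpha-1}$. Then (1.1) has a unique adapted solution.*

*Proof.* The Gronwall and Burkholder–Davis–Gundy inequalities give $\|\sup_s|S(s)|\|_p\le C\sqrt p$. Hence $\|K\|_p^\kappa\le Cp$, and Theorem 2.5 applies. ∎

For example, with $\alpha=1$ we may take $\xi(t)=H(t,S(T))$, where $H$ and $\partial_tH$ are merely measurable in the state and grow at most cubically. The diffusion coefficient may be degenerate and path-dependent. In [11, Section 3] it is deterministic and elliptic, and $H\in C_b^1$.

## 3. Sharpness of the Conditions

In this section $T=1$ and $B=(B^1,B^2)$. Fix $\psi\in C_c^\infty(\mathbb R)$ with $\psi(x)=x$ on $[-1,1]$.

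**Theorem 3.1.**

(i) *Let $\alpha,\gamma\in(0,1]$ with $\alpha\gamma\le1/2$. For some $k$, there are data satisfying (H1)–(H3) with constant $K$ for which (1.1) has infinitely many adapted solutions.*

(ii) *Let $\alpha\in(1/2,1]$, and let $(a_p)$ be any positive nondecreasing sequence with $\sum_pa_p^{-\kappa}<\infty$. Take $k=2$ and the smooth deterministic generator*

$$
g=\big(0,\ -\psi(z_{12})\,\psi(\bar z_{21})\big).
$$

*There is a terminal datum $\xi$, bounded and smooth in $t$, such that (H1)–(H3) hold with $\gamma=1$ and $\|K\|_p\le Ca_p$ for all $p$, and (1.1) has infinitely many adapted solutions.*

All the examples use intervals accumulating at the terminal time. The diagonal on each interval generates a larger diagonal on the preceding one.

### 3.1. A Linear Equation with a Nonzero Solution

Let $\delta_1\ge\delta_2\ge\dots>0$ have sum $1$. Let $I_j=[t_j,t_{j+1})$ be consecutive intervals of lengths $\delta_j$, with $t_1=0$. Put $c_0=\mathbb P(\sup_{s\le1}|B^1(s)|<1)\in(0,1)$.

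Let $\sigma$ be the first time $s$ at which $s\in I_j$ and $|B^2(s)-B^2(t_j)|=\sqrt{\delta_j}$ for some $j$. The events $A_j=\{\sigma\ge t_j\}$ have probability $c_0^{j-1}$.

For an interval $J=[c,c')$, define

$$
e_J(s)=1_J(s)\,1\Big\{\sup_{c\le r\le s}|B^1(r)-B^1(c)|<\sqrt{|J|}\Big\},\qquad\zeta_J=\int_0^1e_J\,dB^1 .
$$

Then $|\int_0^se_J\,dB^1|\le\sqrt{|J|}$ for all $s$, and $\mathbb Ee_J(s)\ge c_0$ for $s\in J$.

For each $j$, choose $\lambda_j>0$ and $l_j$ finite partitions of $I_j$. Let $\mathcal J_j$ be the collection of all intervals of these partitions. For $J\in\mathcal J_j$, choose a continuous function $\chi_J:[0,1]\to[0,1]$ that vanishes outside $J$ and has $\int\chi_J\ge c_1|J|$. Here $c_1\in(0,1]$ is a fixed constant. Set

$$
w_j(t)=\lambda_j\sum_{J\in\mathcal J_j}\chi_J(t)\,\zeta_J,\qquad b(t,s)=1_{\{s<\sigma\}}\sum_{j\ge1}w_j(t)\,1_{I_{j+1}}(s).
$$

Since $w_j(t)$ is $\mathcal F_{t_{j+1}}$-measurable, $b(t,\cdot)$ is progressive. Consider the scalar equation, with $Z=(Z_1,Z_2)$,

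$$
dY(t,s)=-b(t,s)Z_1(s,s)\,ds+Z(t,s)\,dB(s),\qquad Y(t,1)=0.\tag{3.1}
$$

**Lemma 3.2.** *Suppose that*

$$
c_0^2c_1\lambda_jl_j\delta_{j+1}\ge4\quad\text{for all large }j.\tag{3.2}
$$

*Then (3.1) has a nonzero adapted solution with $0\le Z_1(s,s)\le4^{-j}$ on $I_j$ for every $j$. Its multiples by constants in $[0,1]$ are solutions with the same bound.*

*Proof.* Let $u_j=\sum_{J\in\mathcal J_j}\chi_Je_J$. Then $0\le u_j\le l_j$, and

$$
\bar u_j:=\mathbb E\int_{I_j}u_j\,ds\ge c_0c_1l_j\delta_j .
$$

Define $v_{j+1}=v_j/(c_0\lambda_j\bar u_{j+1})$. By (3.2), $l_{j+1}v_{j+1}\le l_jv_j/4$ for large $j$. Choose $v_1>0$ so small that $l_jv_j\le4^{-j}$ for all $j$.

Write $M_j(s)=\mathbb E_s1_{A_{j+1}}=\mathbb P(A_{j+1})+\int_0^sq_j\,dB^2$, and define $U=v_ju_jM_j$ on $I_j$. Then $0\le U\le4^{-j}$ on $I_j$, and $U(s)=0$ for $s\ge\sigma$.

Let $(Y,Z)$ solve (3.1) with $U(s)$ in place of $Z_1(s,s)$. We show that this field has a diagonal whose $Z_1$-component is $U$. By independence of $B^1$, $B^2$ and their increments,

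$$
\mathbb E_{t_{j+1}}\int_{I_{j+1}}U\,dr=v_{j+1}\,\mathbb E_{t_{j+1}}\Big[1_{A_{j+2}}\int_{I_{j+1}}u_{j+1}\,dr\Big]=c_0v_{j+1}\bar u_{j+1}1_{A_{j+1}}=\frac{v_j}{\lambda_j}1_{A_{j+1}}.
$$

Consequently, for $t\le s$ in $I_j$,

$$
Y(t,s)=\mathbb E_s\Big[w_j(t)\int_{I_{j+1}}U\,dr\Big]=v_jM_j(s)\sum_{J\in\mathcal J_j}\chi_J(t)\int_0^se_J\,dB^1 .
$$

The product rule gives

$$
Z_1(t,s)=v_jM_j(s)\sum_{J\in\mathcal J_j}\chi_J(t)e_J(s),\qquad Z_2(t,s)=v_jq_j(s)\sum_{J\in\mathcal J_j}\chi_J(t)\int_0^se_J\,dB^1 .
$$

Each of these three expressions is bounded by $4^{-j}(1+|q_j(s)|)$, and $\mathbb E\int_0^1q_j^2\,ds\le1$. Their values at $t=s$ therefore define a process $V\in\mathcal H[0,1]$, with $Z_1$-component $U\ne0$. The functions $\chi_J$ are continuous, so (2.2) holds at every Lebesgue point of $\mathbb E|q_j(\cdot)|$ in $I_j$. ∎

Below, *standard bumps* means that each $\chi_J$ is the rescaling to $J$ of a fixed nonzero $\chi\in C_c^\infty((0,1);[0,1])$. *Dyadic partitions* means the partitions of $I_j$ into $2^i$ equal intervals, $1\le i\le l_j$. We also use

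$$
\eta_j=\int_{I_{j+1}}1_{\{s<\sigma\}}\,dB^2(s),\qquad|\eta_j|\le\sqrt{\delta_{j+1}}\,1_{A_{j+1}}.\tag{3.3}
$$

### 3.2. The Exponent Condition

*Proof of Theorem 3.1(i).* Given (H1), assumptions (H2) and (H3) become weaker when $\alpha$ or $\gamma$ decreases, up to a change of $L$. So it suffices to treat $\alpha\gamma=1/2$.

**Case 1: $\alpha=1/2$ and $\gamma=1$.** Take $\delta_j=2^{-j}$, $\lambda_j=1$ and $l_j=4^j$, with dyadic partitions and standard bumps. Then (3.2) holds and $|w_j|\le3$. Writing $\ell_i=2^{-i}\delta_j$, we have

$$
|w_j(t)-w_j(t')|\le C\sum_i\sqrt{\ell_i}\,\min\{1,h/\ell_i\}\le C\sqrt h .
$$

Thus (3.1) itself satisfies (H1)–(H3) with $K=1$, and Lemma 3.2 applies.

**Case 2: $\alpha>1/2$ and $\gamma=1/(2\alpha)\in[1/2,1)$.** We produce the coefficient $b$ by composing the generator with auxiliary components of $Z$.

By Assouad's embedding theorem [1], there are $d\in\mathbb N$ and $\Phi:\mathbb R/\mathbb Z\to\mathbb R^d$ with $\Phi(0)=0$ and

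$$
\operatorname{dist}(u,u')^\alpha\le|\Phi(u)-\Phi(u')|\le C\operatorname{dist}(u,u')^\alpha .
$$

For $\alpha=1$, a planar circle has this property.

Take $\delta_j$ proportional to $j^{-6/5}$, $l_j=j$ and $\lambda_j=\delta_j^{-\gamma/2}$, with dyadic partitions. Since $\gamma\ge1/2$, we have $\lambda_jl_j\delta_{j+1}\ge cj^{1/10}$. So (3.2) holds for any $c_1$. Define

$$
\Phi_j(t)=\delta_j^{\alpha-1/2}\,\Phi\big((t-t_j)/\delta_j\big)\,1_{I_j}(t).
$$

Then $|\Phi_j(t)-\Phi_j(t')|\le C\delta_j^{-1/2}h^\alpha$ on $[0,1]$.

For $J\in\mathcal J_j$ with midpoint $t_J$, put $r_J=\frac12\delta_j^{-1/2}(|J|/2)^\alpha$. For $t\notin J$ we have $|\Phi_j(t)-\Phi_j(t_J)|\ge2r_J$. Fix a smooth $\Xi:\mathbb R^d\to[0,1]$, supported in the open unit ball and equal to $1$ on the ball of radius $1/2$. Set

$$
\Xi_J(x)=\Xi\Big(\frac{x-\Phi_j(t_J)}{r_J}\Big),\qquad\chi_J=\Xi_J\circ\Phi_j,\qquad G_j=\lambda_j\sum_{J\in\mathcal J_j}\zeta_J\,\Xi_J .
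$$

The function $\chi_J$ vanishes outside $J$ and equals $1$ on a fixed fraction of $J$. It is therefore admissible, and $w_j=G_j\circ\Phi_j$.

Within the $i$-th partition, the $\Xi_J$ have disjoint supports and a common radius $r_i$. These radii form a geometric progression of ratio $2^{-\alpha}$ inside $[c4^{-j},1]$. Since $\alpha\gamma=1/2$, we also have $\lambda_j|\zeta_J|\le Cr_J^\gamma$.

Let $|\cdot|_\gamma$ denote the $\gamma$-Hölder seminorm. Because $\gamma<1$, we have $\sum_ir_i^\gamma\min\{1,u/r_i\}\le Cu^\gamma$ for all $u>0$. It follows that

$$
\sup|G_j|+|G_j|_\gamma\le C,\qquad\sup|G_j'|+|G_j'|_\gamma\le C\sum_ir_i^{-1}\le C4^j .
$$

Put $\psi_j(v)=4^{-j}\psi(4^jv)$ and $H_j(x,v)=G_j(x)\psi_j(v)$. Then

$$
\nabla_{\dot x,\dot v}H_j(x,v)=\big(G_j(x+\dot x)-G_j(x)\big)\psi_j(v+\dot v)+G_j(x)\big(\psi_j(v+\dot v)-\psi_j(v)\big).
$$

The supremum of this expression and its $\gamma$-Hölder seminorm in $x$ are both at most $C(|\dot x|+|\dot v|)$. Hence the $H_j$ satisfy (H1) and (H2) uniformly in $j$.

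Now let $k=d+1$. Give the first $d$ components generator zero and terminal datum $\sum_j\Phi_j(t)\eta_j$. By (3.3), this datum is $\alpha$-Hölder on each $\overline{I_j}$ with a common deterministic constant. It vanishes at every $t_j$ and at $1$, so it is bounded and $\alpha$-Hölder on $[0,1]$.

These components vanish for $t\le s$ in the same $I_j$, so their diagonal is zero. Their $B^2$-integrand is

$$
Z^\circ(t,s)=1_{\{s<\sigma\}}\Phi_j(t),\qquad s\in I_{j+1}.
$$

Give the last component terminal datum zero and generator

$$
-1_{\{s<\sigma\}}\sum_j1_{I_{j+1}}(s)\,H_j(z^\circ,\bar z_{k1}).
$$

Then (H1)–(H3) hold with constant $K$. Along $Z^\circ$, this generator equals $-b(t,s)\psi_j(\bar z_{k1})$ on $I_{j+1}$. The cutoff $\psi_j$ acts as the identity on the solutions from Lemma 3.2. Each of them therefore gives a solution of the system. ∎

### 3.3. The Moment Condition

*Proof of Theorem 3.1(ii).* Let $\epsilon_j=\max_{p\ge1}a_p^{-\kappa}\min\{1,p/j\}^2$. This sequence is nonincreasing, and the maximum is attained at some $p\le j$. Hence

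$$
\epsilon_j\le\frac2{j^2}\sum_{i\le j}i\,a_i^{-\kappa},\qquad\sum_j\epsilon_j\le4\sum_ia_i^{-\kappa}<\infty .
$$

Take $\delta_j=\epsilon_j/\sum_i\epsilon_i$. For all $j$ and $p$,

$$
\delta_j^{-1/\kappa}\le Ca_p\max\{1,j/p\}^{2/\kappa}.\tag{3.4}
$$

Use standard bumps and $l_j=1$, and put $c=c_0^2c_1/4$. Divide $I_j$ into equal intervals of length $h_j\in[\frac12c^2\delta_{j+1}^2,\ c^2\delta_{j+1}^2]$. This is possible because $c^2\delta_{j+1}^2\le\delta_j$. With $\lambda_j=h_j^{-1/2}$, condition (3.2) holds, and

$$
|w_j|\le1,\qquad|w_j(t)-w_j(t')|\le C(h/h_j)^\alpha .
$$

Define $\xi_2=0$ and

$$
\xi_1(t)=\sum_jw_j(t)\,\eta_j=\int_0^1b(t,s)\,dB^2(s).
$$

Let $\nu$ be the index with $\sigma\in I_\nu$. It has a geometric distribution. Only the terms with $j<\nu$ contribute to $\xi_1$, and they have disjoint supports in $t$. Thus $\xi$ is smooth in $t$, and $|\xi|\le1$.

By (3.3),

$$
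h_j^{-\alpha}|\eta_j|\le C\delta_{j+1}^{1/2-2\alpha}\,1_{\{j<\nu\}}\le C\delta_\nu^{-1/\kappa}.
$$

So (H3) holds with $K=C\delta_\nu^{-1/\kappa}$. Since $2/\kappa\le3$ and $\|\nu\|_{3p}\le Cp$, inequality (3.4) gives $\|K\|_p\le Ca_p$. Assumptions (H1) and (H2) hold because $g$ has bounded derivatives of all orders.

The first component has zero diagonal, and $Z_{12}(t,s)=b(t,s)\in[-1,1]$. The generator of the second component thus becomes $-b(t,s)\psi(\bar z_{21})$. Every solution from Lemma 3.2 solves this equation. ∎

## 4. Time-Inconsistent Stochastic Control Problems

Consider an agent who controls the drift of a state process and whose rewards depend on the evaluation time $t$, as under non-exponential discounting. Substituting a maximizer of the Hamiltonian leads to the scalar equation

$$
dY(t,s)=-\big[Z(t,s)\,b(s,Z(s,s))+f(t,s,Z(s,s))\big]ds+Z(t,s)\,dB(s),\qquad Y(t,T)=\xi(t).\tag{4.1}
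$$

Here $b$ and $f$ are progressive, with values in $\mathbb R^n$ and $\mathbb R$. We refer to [9] for the link with equilibria. The product $z\,b(s,\bar z)$ violates (H1), but the BMO form of Lemma 2.3 still applies.

**Theorem 4.1.** *Let $\alpha\in(1/2,1]$. Suppose that:*

- *$\xi$, $b$ and $f$ are bounded by $L$, and $b$ and $f$ are $L$-Lipschitz in their last argument;*
- *$|\xi(t)-\xi(t')|\le Lh^\alpha$;*
- *$f(t,s,\cdot)-f(t',s,\cdot)$ has supremum norm and Lipschitz constant at most $Lh^\alpha$.*

*Then (4.1) has a unique adapted solution, for every $T$ and $L$.*

*Proof.* We first recall a linear estimate. Let $Y$ be bounded and scalar, with $dY=-(Z\beta+\varphi)ds+Z\,dB$ on $J=[a,a']$. If $[\beta]_J\le R$ and $|\varphi|\le|F||G|$, then

$$
\sup_{s\in J}\|Y(s)\|_\infty+[Z]_J\le C_R\big(\|Y(a')\|_\infty+[F]_J[G]_J\big).\tag{4.2}
$$

Indeed, the Girsanov transformation that removes $\beta$ changes BMO norms by factors depending only on $R$ [10, Chapter 3]. Under the new measure, conditional expectation bounds $Y$, and Itô's formula for $Y^2$ bounds $Z$.

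**Step 1. Uniform estimates.** For a progressive process $V$, let $(Y^V,Z^V)$ solve the linear equations obtained by replacing $Z(s,s)$ with $V(s)$. Their coefficients are bounded, so $Y^V$ is bounded. By (4.2), uniformly in $V$,

$$
|Y^V(t)|+[Z^V(t)]_{[t,T]}\le C,\qquad|Y^V(t)-Y^V(t')|+[Z^V(t)-Z^V(t')]_{[t',T]}\le Ch^\alpha.\tag{4.3}
$$

By Lemma 2.3 the diagonal exists, and its $Z$-component $\Gamma V$ has finite BMO norm. Solutions of (4.1) correspond to fixed points of $\Gamma$. The restriction of $\Gamma V$ to $[a,T]$ depends only on the restriction of $V$ to $[a,T]$.

Let $D(t)=Z^V(t)-Z^{V'}(t)$. The equation with integrand $D(t)-D(t')$ has zero terminal value, $\beta=b(\cdot,V)$, and

$$
|\varphi|\le L\big(h^\alpha+|Z^{V'}(t)-Z^{V'}(t')|\big)\,|V-V'| .
$$

Therefore

$$
[D(t)-D(t')]_{[t',T]}\le Ch^\alpha[V-V']_{[t',T]}.\tag{4.4}
$$

**Step 2. A change of unknown.** Suppose that $\Gamma$ has a unique fixed point on $[a',T]$; this is trivial for $a'=T$. Let $J=[a,a']$ have length at most $\delta$. From now on, $V$ equals that fixed point on $[a',T]$.

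Given $U$ with $[U]_J<\infty$, we seek $V$ with $V=Z^V(a)+U$ on $J$. This amounts to solving the BSDE on $J$ with drift

$$
-\big[Z\,b(s,Z+U)+f(a,s,Z+U)\big]
$$

and with the already determined terminal value $Y^V(a,a')$. This scalar generator is continuous with linear growth, so a square-integrable solution exists [12]. Every such solution equals $(Y^V,Z^V)(a)$ for $V=Z+U$, and hence obeys (4.3).

Let $Z$ and $Z'$ correspond to $U$ and $U'$. The difference of the drifts is

$$
-(Z-Z')\big(b(s,V)+c\big)-(U-U')\,c
$$

for a progressive process $c$ with $|c|\le L(1+|Z'|)$. By (4.2) and (4.3), $[Z-Z']_J\le C[U-U']_J$. So $U$ determines $V$ uniquely, and $[V-V']_J\le C[U-U']_J$.

**Step 3. Contraction.** Define $\Psi U=\Gamma V-Z^V(a)$ on $J$. Then $\Psi U=U$ if and only if $\Gamma V=V$ on $J$. By (2.3) in the BMO norm and by (4.4),

$$
[\Psi U-\Psi U']_J\le C\delta^\alpha[V-V']_J\le C\delta^\alpha[U-U']_J .
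$$

The constant depends only on $L,T,\alpha$. Hence $\Psi$ is a contraction for a fixed small $\delta$, and $\Gamma$ has a unique fixed point on $[a,T]$. Finitely many steps reach $a=0$. ∎

## 5. Conclusion

Under (H1)–(H3), the well-posedness of (1.1) is governed by two conditions: $\alpha\gamma>1/2$, and divergence of $\sum_p\|K\|_p^{-2/(4\alpha-1)}$. When both hold, there is a unique square-integrable solution in every dimension and on every horizon, with no regularity required on Wiener space. When either is relaxed, uniqueness can fail. The same diagonal estimate gives global well-posedness for the quadratic equation of time-inconsistent drift control.

## References

[1] P. Assouad, Plongements lipschitziens dans $\mathbb R^n$. *Bull. Soc. Math. France* 111 (1983).

[2] Ph. Briand, B. Delyon, Y. Hu, E. Pardoux and L. Stoica, $L^p$ solutions of backward stochastic differential equations. *Stochastic Process. Appl.* 108 (2003).

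[3] F. Delbaen and S. Tang, Harmonic analysis of stochastic equations and backward stochastic differential equations. *Probab. Theory Related Fields* 146 (2010).

[4] C. Dellacherie and P.-A. Meyer, *Probabilities and Potential B*. North-Holland, 1982.

[5] A. Grigor'yan, Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds. *Bull. Amer. Math. Soc.* 36 (1999).

[6] Y. Hamaguchi, Extended backward stochastic Volterra integral equations and their applications to time-inconsistent stochastic recursive control problems. *Math. Control Relat. Fields* 11 (2021). arXiv:2004.14346.

[7] C. Hernández, On quadratic multidimensional type-I BSVIEs, infinite families of BSDEs and their applications. arXiv:2111.11131.

[8] C. Hernández and D. Possamaï, A unified approach to well-posedness of type-I backward stochastic Volterra integral equations. *Electron. J. Probab.* 26 (2021). arXiv:2007.12258.

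[9] C. Hernández and D. Possamaï, Me, myself and I: a general theory of non-Markovian time-inconsistent stochastic control for sophisticated agents. *Ann. Appl. Probab.* 33 (2023). arXiv:2002.12572.

[10] N. Kazamaki, *Continuous Exponential Martingales and BMO*. Lecture Notes in Math. 1579, Springer, 1994.

[11] Q. Lei and C. S. Pun, A Malliavin calculus approach to backward stochastic Volterra integral equations. arXiv:2412.19236.

[12] J.-P. Lepeltier and J. San Martín, Backward stochastic differential equations with continuous coefficient. *Statist. Probab. Lett.* 32 (1997).

[13] E. Pardoux and S. Peng, Adapted solution of a backward stochastic differential equation. *Systems Control Lett.* 14 (1990).

[14] D. Possamaï and M. Rodriguez Polo, Here, there and everywhere: state-dependent time-inconsistent stochastic control. arXiv:2603.22022.

[15] S. Täcklind, Sur les classes quasianalytiques des solutions des équations aux dérivées partielles du type parabolique. *Nova Acta Soc. Sci. Upsal.* 10 (1936).

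[16] H. Wang and J. Yong, Time-inconsistent stochastic optimal control problems and backward stochastic Volterra integral equations. *ESAIM Control Optim. Calc. Var.* 27 (2021). arXiv:1911.04995.
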